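\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\xhdr}[1]{\paragraph{\textbf{#1}.}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Three Hospitals Cannot All Trade:\\ Limits of Strategyproof Kidney Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider pairwise kidney exchange among $n$ hospitals that may hide patient--donor pairs and match them privately. The Mix-and-Match mechanism of Ashlagi, Fischer, Kash and Procaccia is universally strategyproof and provides a $2$-approximation. It splits the hospitals at random into two sides and forbids all trade within a side. Its authors guessed that the factor $2$ cannot be improved for more than two hospitals, and conjectured that deterministic mechanisms have no constant ratio there.

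We settle both questions under a condition that concerns only \emph{isolated} exchanges, whose two pairs are compatible with no other pair. A mechanism is \emph{safe} if a hospital never obtains such an exchange by hiding other pairs, and \emph{local} if hiding other pairs never changes its fate. We prove that lotteries over safe strategyproof mechanisms have ratio at least $2-o(1)$ as $n$ grows, so Mix-and-Match is asymptotically optimal among them. For local mechanisms the bound is $2-1/\lceil n/2\rceil$ for every $n\ge3$, and deterministic ones have no finite ratio. In particular, with three hospitals no deterministic strategyproof mechanism carries out every isolated exchange. We do not settle the questions for mechanisms that are unsafe, or that are strategyproof only in expectation.
\end{abstract}

\section{Introduction}

A kidney patient often has a willing donor who is medically incompatible. Two such patient--donor pairs can help each other when each donor suits the other patient \cite{RSU}. Larger pools contain more of these matches, so hospitals have good reason to join a common exchange. They also have reason to join it only in part: a hospital that can match two of its own pairs may keep them at home and enroll the rest \cite{AR}.

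The best known worst-case remedy is surprisingly blunt. Mix-and-Match \cite{AFKP} tosses a coin for every hospital and allows an exchange between two hospitals only if their coins differ. Thus, half of the time it refuses an exchange even when the two pairs involved are compatible with nobody else. Such an exchange competes with nothing, and refusing it looks like pure waste. In this paper we show that this waste is forced.

\xhdr{A Model of Hospitals That Hide Pairs}
We use the model of Ashlagi et al.\ \cite{AFKP}. The pairs are the vertices of a graph, the edges are the possible exchanges, and every vertex belongs to one of $n$ hospitals. Each hospital reports some of its vertices, and the mechanism selects a matching of the reported graph. Each hospital then matches as many of its hidden and unmatched vertices as it can among themselves. Its utility is the number of its vertices that end up matched.

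A small example shows what hiding can do. Suppose that a hospital owns a triangle $\{a,b,c\}$, and that $a$ and $b$ each have one neighbor at another hospital. All three vertices are served if exactly one of the two outside edges is used. By hiding $b$ and $c$ and matching them at home, the hospital removes the edge at $b$ and keeps the edge at $a$. So the triangle behaves like a single node whose edges can be deleted at will. We call such a clique of odd size a \emph{hub}.

\xhdr{Our Results}
Ashlagi et al.\ left two questions about more than two hospitals. They conjectured that no deterministic strategyproof mechanism has a constant approximation ratio, and they guessed that the right lower bound for randomized mechanisms is $2$. We answer both for a broad class of mechanisms.

Call an edge between two hospitals \emph{isolated} if it is a connected component of the graph. A deterministic mechanism is \emph{safe} if neither owner of an isolated edge can turn it from unmatched to matched by hiding other vertices. It is \emph{local} if they cannot change its status in either direction. These conditions say nothing about any other edge. They also allow the decision on an isolated edge to depend in any way on the names of its endpoints and on the graph induced by the other $n-2$ hospitals.

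The mechanisms over which Mix-and-Match randomizes are local. So is every mechanism that treats connected components separately, maximizes a fixed additive weight, or always returns an inclusion-maximal matching. A mechanism also remains local if it learns which hospitals may trade from a sample of the other hospitals. We show:

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $\eps>0$ and all large enough $n$, no lottery over safe strategyproof mechanisms provides a $(2-\eps)$-approximation.
\item For every $n\ge3$, every lottery over local strategyproof mechanisms has approximation ratio at least $2-1/\lceil n/2\rceil$.
\item For every $n\ge3$, no deterministic local strategyproof mechanism has a finite approximation ratio.
\end{enumerate}
\end{theorem}

Mix-and-Match shows that the constant $2$ in the first two parts is the best possible. The third part fails for $n=2$, where a local deterministic $2$-approximation exists \cite{AFKP}. We also obtain an impossibility with no assumption on the form of the mechanism: for $n\ge3$, every deterministic strategyproof mechanism sometimes leaves an isolated edge unmatched.

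Our approach has a parallel in the work of Oren and Roth \cite{OR} on barter. They prove strategyproofness in two steps. First, a fixed tie-breaking rule makes the outcome insensitive to unused parts of a report. Then an exchange along an alternating path shows that an agent's utility is monotone in the edges he reports. The second step uses the fact that all the edges of an agent meet at one node, where the path can be cut and reconnected.

Similar properties appear in our proof of an impossibility. An arbitrary mechanism need not break ties consistently. However, we find a family of hubs on which it behaves as if it did: its choice depends only on which edges between hubs are present. Each hospital's utility is then monotone in its edges. A hospital now owns several hubs, so a path can leave it at one hub and return at another. Comparing outcomes along such paths shows that three hospitals cannot all trade with each other. The pairs of hospitals that trade therefore form an essentially triangle-free graph, and such a graph contains only about half of all pairs.

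We stress where we fall short of the original questions. Strategyproofness counts a hospital's matched vertices in total, so it does not by itself prevent a mechanism from giving up one isolated exchange for another. Our bounds do not cover mechanisms that do this, for example by capping the trade of a hospital. They also do not cover mechanisms that are strategyproof only in expectation.

\xhdr{Related Literature}
The closest work is that of Ashlagi et al.\ \cite{AFKP}. They show that one natural mechanism for three hospitals can be manipulated, trace the failure to odd cycles among the hospitals, and introduce the bipartition to avoid these cycles. Our path constructions develop their example, and we show that the obstacle it points to applies to every safe mechanism.

Caragiannis, Filos-Ratsikas and Procaccia \cite{CFP} study two hospitals. They give a $3/2$-approximation that is truthful in expectation. They also prove several lower bounds, including a bound of $2$ for universally truthful mechanisms that always return an inclusion-maximal matching. That bound does not apply to Mix-and-Match, which is not maximal. The earlier lower bounds known to us all come from instances with two hospitals, and those for randomized mechanisms that need not be maximal stay away from $2$. Esfandiari and Kortsarz \cite{EK} reduce the variance of Mix-and-Match and study a deterministic version with relaxed incentives.

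Related work without money considers agents who own edges \cite{CGL,CKKM} and exchanges along short cycles \cite{ES}. Using a Ramsey-type theorem to remove an algorithm's dependence on names is a standard device in distributed computing \cite{NS}. A search for boxes in a space of reports also appears in the proof of the Nisan--Ronen conjecture \cite{CKK}.

\xhdr{Paper Outline}
Section~\ref{sec:model} defines the model. Section~\ref{sec:three} proves that three hospitals cannot all trade with each other. Section~\ref{sec:limits} derives the lower bounds.

\section{Model}\label{sec:model}

There are $n$ hospitals. A vertex is identified by its hospital and by a name, which is a positive integer. An instance is a finite simple graph $G$ on such vertices, and $V_i$ denotes the vertices of hospital $i$ in $G$. An edge is \emph{external} if its endpoints belong to different hospitals. We write $\nu(G)$ for the size of a maximum matching, and $G+G'$ for the union of two vertex-disjoint graphs. For a matching $M$, let $V(M)$ be the set of vertices it covers and let $u_i(M)=|V_i\cap V(M)|$.

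A deterministic mechanism $f$ maps every instance $G$ to a matching $f(G)$ of $G$. It may use the names of the vertices, and we place no bound on its running time.

\begin{definition}[Strategyproofness \cite{AFKP}]
A deterministic mechanism $f$ is strategyproof if for every instance $G$, hospital $i$ and set $H\subseteq V_i$, the matching $M'=f(G-H)$ satisfies
\[
u_i(f(G))\ \ge\ u_i(M')+2\,\nu\bigl(G[V_i\setminus V(M')]\bigr).
\]
A randomized mechanism is universally strategyproof if it is a lottery over deterministic strategyproof mechanisms.
\end{definition}

\begin{definition}[Approximation]
A mechanism provides an $\alpha$-approximation if $\mathbb E|f(G)|\ge\nu(G)/\alpha$ for every instance $G$.
\end{definition}

\begin{definition}[Safe and local mechanisms]
An external edge is isolated if it is a connected component of the instance. A deterministic mechanism $f$ is safe if for every instance $G$, isolated edge $uv$ of $G$, hospital $i$ that owns $u$ or $v$, and set $H\subseteq V_i\setminus\{u,v\}$,
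\[
uv\in f(G-H)\quad\Longrightarrow\quad uv\in f(G).
\]
It is local if the reverse implication holds as well.
\end{definition}

Suppose that $uv$ is an isolated edge between hospitals $i$ and $j$, and let $G^{uv}$ be the instance in which $i$ and $j$ report only $u$ and $v$. We can apply the definition once to each of the two hospitals. If $f$ is safe, this shows that $uv\in f(G^{uv})$ implies $uv\in f(G)$. If $f$ is local, the two statements are equivalent.

We use two classical results. The first is Mantel's theorem \cite{Mantel}: a triangle-free graph on $d$ vertices has at most $\lfloor d^2/4\rfloor$ edges. The second is the following form of a theorem of Erd\H{o}s \cite{Erdos}.

\begin{theorem}[Erd\H{o}s]\label{thm:box}
For all positive integers $d,s$ and every $\delta>0$, the following holds for all large enough $L$. Every subset of $[L]^d$ of size at least $\delta L^d$ contains a product $X_1\times\dots\times X_d$ with $|X_1|=\dots=|X_d|=s$.
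\end{theorem}

\section{Three Hospitals Cannot All Trade}\label{sec:three}

We begin with the family of reports that we use. It has two integer parameters, $t$ and $L$. A hospital has $t$ hubs. Hub $h\in[t]$ has one base vertex and $t$ \emph{chains} $(h,\kappa)$, where $\kappa\in[t]$. Each chain is a sequence of $L$ \emph{couples}, and a couple consists of a first and a second vertex. In total there are $S=t(1+2tL)$ vertices. A \emph{layout} assigns distinct names to them.

A \emph{level vector} is an element $\ell\in[L]^{[t]\times[t]}$. The \emph{report} $R(\ell)$ is a disjoint union of $t$ cliques. Clique $h$ consists of the base vertex of hub $h$ and of the first $\ell(h,\kappa)$ couples of each chain $(h,\kappa)$, so its size is odd. The \emph{port} of chain $(h,\kappa)$ at $\ell$ is the first vertex of couple number $\ell(h,\kappa)$. Note that lowering the level of a chain hides an even number of vertices, including its port.

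A \emph{state} of a hospital is a triple $(\ell,h,\kappa)$. It determines a report, $R(\ell)$, and a port, that of chain $(h,\kappa)$ at $\ell$.

\begin{definition}[Open triples]
Fix a deterministic mechanism $f$, three hospitals with their layouts, and an instance $G_0$ on the other hospitals. Consider one state for each of the three hospitals, with reports $R_i$ and ports $p_i$. This triple of states is open if for every ordering $i,j,k$ of the three hospitals, $f$ matches the edge $p_ip_j$ in the instance
\[
G_0+R_k+(\text{the single edge }p_ip_j).
\]
\end{definition}

The main result of this section is that open triples are rare.

\begin{proposition}\label{prop:key}
For every $\delta>0$ there are $t$ and $L$ with the following property. For every safe strategyproof mechanism $f$, any three hospitals, any layouts and any $G_0$, the fraction of triples of states that are open is less than $\delta$.
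\end{proposition}

The proof goes through a finite object. Let $\Gamma$ be the complete tripartite graph with three nodes in each part. We think of the parts as the three hospitals and of the nodes as hubs. A \emph{table} $F$ assigns to every set $E$ of edges of $\Gamma$ a subset $F(E)\subseteq E$. Let $g_i(E)$ be the number of hubs of hospital $i$ that have odd degree in $F(E)$.

\begin{definition}[Admissible table]
A table is admissible if it satisfies the following two conditions.
\begin{description}
\item[(M)] If $E'\subseteq E$ and every edge of $E\setminus E'$ has an endpoint in hospital $i$, then $g_i(E)\ge g_i(E')$.
\item[(B)] $F(E)=E$ if $E$ is a single edge, or consists of two vertex-disjoint edges that join different pairs of hospitals.
\end{description}
\end{definition}

Proposition~\ref{prop:key} follows from two lemmas. Lemma~\ref{lem:reduce} shows that a counterexample to it yields an admissible table. Lemma~\ref{lem:notable} shows that no such table exists.

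\subsection{From a Mechanism to a Table}

Suppose that $G[V_i]$ is a disjoint union of cliques of odd size. Let $o_i(G)$ be the number of these cliques in which $f(G)$ covers an odd number of vertices by external edges.

\begin{observation}\label{obs:hub}
Let $f$ be strategyproof. If $H\subseteq V_i$ contains an even number of vertices from each clique, then $o_i(G)\ge o_i(G-H)$.
\end{observation}

\begin{proof}
Let $c$ be the number of cliques. Strategyproofness with the empty hidden set implies that $f(G)$ leaves at most one vertex of each clique unmatched. A clique has odd size, so it is fully covered exactly when an odd number of its vertices are covered by external edges. Hence $u_i(f(G))=|V_i|-c+o_i(G)$.

In $G-H$ the hospital again has $c$ cliques of odd size, so $u_i(f(G-H))=|V_i|-|H|-c+o_i(G-H)$. The graph $G[H]$ has a perfect matching. Strategyproofness therefore gives $u_i(f(G))\ge u_i(f(G-H))+|H|$, as required.
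\end{proof}

\begin{lemma}\label{lem:reduce}
For every $\delta>0$ there are $t$ and $L$ with the following property. If $f$ is safe and strategyproof, and for some three hospitals, layouts and $G_0$ at least a $\delta$ fraction of the triples of states are open, then an admissible table exists.
\end{lemma}

\begin{proof}
Call the hospitals $1,2,3$, and collect their level vectors in $\ell=(\ell^1,\ell^2,\ell^3)\in[L]^{3t^2}$. Say that $\ell$ is \emph{good} if at least a $\delta/2$ fraction of the choices $(h_1,\kappa_1,h_2,\kappa_2,h_3,\kappa_3)\in[t]^6$ give an open triple. At least a $\delta/2$ fraction of the vectors $\ell$ are good.

Choose $t$ by Theorem~\ref{thm:box} with $d=s=6$ and density $\delta/2$. Then for each good $\ell$ we can fix sets $H_i,K_i\subseteq[t]$, with $|H_i|=3$ and $|K_i|=6$, such that all choices with $h_i\in H_i$ and $\kappa_i\in K_i$ give open triples. Identify $H_i$, in increasing order, with part $i$ of $\Gamma$. A hub $x\in H_i$ has six edges in $\Gamma$. Assign them, in a fixed order, to the six chains $(x,\kappa)$ with $\kappa\in K_i$. In this way every edge of $\Gamma$ has a chain of its own at each endpoint.

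For a set $E$ of edges of $\Gamma$, let $G(\ell,E)$ be obtained from $G_0+R(\ell^1)+R(\ell^2)+R(\ell^3)$ as follows: for each $e\in E$, add an edge between the ports of the two chains of $e$. Let $F_\ell(E)$ be the set of $e\in E$ whose added edge is matched by $f$ in $G(\ell,E)$. Then $F_\ell$ is a table.

Color each good $\ell$ by the sets $H_i,K_i$ and the table $F_\ell$. The number $C$ of possible colors depends only on $t$. Some color class has density at least $\delta/(2C)$ in $[L]^{3t^2}$. Choose $L$ by Theorem~\ref{thm:box} with $d=3t^2$, $s=2$ and this density. The class then contains a box, in which each chain has a \emph{low} level and a strictly larger \emph{high} level. Let $F$ be the table shared by all the vectors in the box, and let $\ell^+$ be the vector of high levels. For every $\ell$ in the box we have
\begin{equation}\label{eq:og}
o_i(G(\ell,E))=g_i(E).
\end{equation}

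We first verify (M). For each edge of $E\setminus E'$, lower its chain at hospital $i$ from high to low. Let $\ell'$ be the resulting vector, which is still in the box. This removes a set $H\subseteq V_i$ with an even number of vertices in each hub. The set $H$ contains an endpoint of every added edge of $E\setminus E'$, and the ports of the edges of $E'$ are unaffected. Thus $G(\ell^+,E)-H=G(\ell',E')$. Observation~\ref{obs:hub} and \eqref{eq:og} give $g_i(E)\ge g_i(E')$.

We now verify (B). Let $E$ be as in (B) and let $G=G(\ell^+,E)$. There is a hospital $i$ that has an endpoint of every edge of $E$. These endpoints lie in distinct hubs, and each of the other two hospitals is incident to at most one edge of $E$. Let $G'$ be obtained from $G$ when $i$ keeps exactly one vertex from each hub, including its endpoints of the added edges.

Fix an added edge $e$. Let $j$ be the other hospital of $e$, and let $k$ be the third hospital. Let $G''$ be obtained from $G'$ when $j$ also keeps exactly one vertex from each hub, including its endpoint of $e$. The edge $e$ is isolated in $G''$. Removing all the other vertices of $i$ and $j$ leaves the instance $G_0+R((\ell^+)^k)+e$. By the choice of the sets $H_1,K_1,\dots,H_3,K_3$, the mechanism matches $e$ in that instance. Since $f$ is safe, $e\in f(G'')$.

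Hence $o_j(G')\ge o_j(G'')\ge1$ by Observation~\ref{obs:hub}. As $e$ is the only external edge of $j$ in $G'$, we get $e\in f(G')$. This holds for every added edge, so $o_i(G')=|E|$. Another application of Observation~\ref{obs:hub} gives $o_i(G)\ge|E|$. This is possible only if all the added edges are matched in $G$, that is, $F(E)=E$.
\end{proof}

\subsection{There Is No Admissible Table}

\begin{lemma}\label{lem:notable}
No table is admissible.
\end{lemma}

\begin{proof}
Assume towards contradiction that $F$ is admissible. We name the hospitals $A,B,C$. Everything we prove holds for every assignment of these names. When we say that a hospital \emph{deletes} an edge, we are applying (M) to that hospital.

Consider hubs $x\in A$, $y\in B$ and $z\in C$, and let $E=\{xy,xz\}$. Hospital $A$ can delete $xz$, so $g_A(E)\ge1$ by (B). Therefore $F(E)$ contains exactly one of the two edges. We say that \emph{$x$ prefers $y$ to $z$} if this edge is $xy$, and that $x$ prefers $z$ to $y$ otherwise.

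Our first claim concerns a path that leaves a hospital and returns to it. If the hospital can win one end of the path, then it wins both.

\begin{claim}\label{clm:double}
Let $x\in A$ and $y\in B$, and let $z\ne z'$ be hubs of $C$. Let $P=\{z'y,\,yx,\,xz\}$. If $x$ prefers $z$ to $y$, or $y$ prefers $z'$ to $x$, then $g_C(P)=2$.
\end{claim}

\begin{proof}
Each of $A$ and $B$ can delete $yx$. This leaves $\{z'y,xz\}$, which is fully matched by (B). Hence $g_A(P)\ge1$ and $g_B(P)\ge1$, so both $x$ and $y$ have degree one in $F(P)$. It follows that $F(P)$ is either $\{yx\}$ or $\{z'y,xz\}$.

If $x$ prefers $z$ to $y$, then $C$ can delete $z'y$, which shows that $g_C(P)\ge1$. If $y$ prefers $z'$ to $x$, then $C$ can delete $xz$, with the same conclusion. In both cases $F(P)=\{z'y,xz\}$.
\end{proof}

The second claim shows that two hospitals cannot both win in this way on the cycle of Figure~\ref{fig:cycle}. As a result, preferences are returned.

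\begin{figure}[t]
\centering
\begin{tikzpicture}[hub/.style={circle,draw,minimum size=9mm,inner sep=0pt},thick]
\node[hub,label=above:{$A$}] (x) at (0,1.6) {$x$};
\node[hub,label=left:{$B$}] (y) at (-1.7,0.4) {$y$};
\node[hub,label=right:{$C$}] (z) at (1.7,0.4) {$z$};
\node[hub,label=left:{$C$}] (zp) at (-1.05,-1.3) {$z'$};
\node[hub,label=right:{$B$}] (yp) at (1.05,-1.3) {$y'$};
\draw (y)--(x)--(z);
\draw (zp)--(yp);
\draw[dashed] (zp)--(y);
\draw[dashed] (yp)--(z);
\end{tikzpicture}
\caption{The hubs in Claim~\ref{clm:mutual}. The solid edges form $Q$. Adding one dashed edge gives a path of five hubs, which cannot all have odd degree.}
\label{fig:cycle}
\end{figure}

\begin{claim}\label{clm:mutual}
Let $x\in A$ and $y\in B$, and let $z\ne z'$ be hubs of $C$. If $x$ prefers $y$ to $z$, then $y$ prefers $x$ to $z'$.
\end{claim}

\begin{proof}
Assume instead that $y$ prefers $z'$ to $x$. Pick a hub $y'\ne y$ of $B$ and define
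\[
P_C=\{z'y,\,yx,\,xz\},\qquad P_B=\{y'z,\,zx,\,xy\},\qquad Q=\{y'z',\,yx,\,xz\}.
\]
Since $y$ prefers $z'$ to $x$, Claim~\ref{clm:double} gives $g_C(P_C)=2$. Since $x$ prefers $y$ to $z$, the same claim with $B$ and $C$ interchanged gives $g_B(P_B)=2$.

Consider $Q$. Each of $A$ and $C$ can delete $xz$, and $B$ can delete $yx$. In each case (B) applies to the two remaining edges. Thus $g_A(Q)$, $g_B(Q)$ and $g_C(Q)$ are all at least $1$. In particular, $F(Q)$ contains exactly one of $yx$ and $xz$. The hospital that does not get $x$ has to be served by the edge $y'z'$, so $y'z'\in F(Q)$. We conclude that $g_B(Q)=2$ or $g_C(Q)=2$.

Suppose that $g_B(Q)=2$, and let $E=Q\cup\{z'y\}$. This is the path $y',z',y,x,z$.
\begin{itemize}
\item Hospital $B$ can delete $z'y$ and reach $Q$, so $g_B(E)\ge2$.
\item Hospital $C$ can delete $y'z'$ and reach $P_C$, so $g_C(E)\ge2$.
\item Hospital $A$ can delete $yx$ and reach $E'=\{y'z',z'y,xz\}$. In $E'$, hospital $C$ can delete $z'y$, so $g_C(E')\ge2$ by (B). Hence $xz\in F(E')$, and $g_A(E)\ge g_A(E')=1$.
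\end{itemize}
So all five hubs of the path have odd degree in $F(E)$. This is impossible, as the degrees sum to an even number.

If $g_C(Q)=2$, we take $E=Q\cup\{y'z\}$ and argue in the same way. Hospital $C$ can reach $Q$ and hospital $B$ can reach $P_B$. Hospital $A$ can reach $\{y'z',y'z,yx\}$, where $yx$ is matched because $B$ can delete $y'z$. Again all five hubs have odd degree, a contradiction.
\end{proof}

We now complete the proof of the lemma. Suppose that $x$ prefers $y$ to $z$, and let $z',z''$ be the other two hubs in the hospital of $z$. We apply Claim~\ref{clm:mutual} three times. It shows that $y$ prefers $x$ to $z'$, then that $x$ prefers $y$ to $z''$, and finally that $y$ prefers $x$ to $z$.

Fix a triangle of $\Gamma$, and map each of its hubs to the one it prefers among the other two. We have just shown that this map is an involution. It has no fixed point, which is impossible on a set of three elements.
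\end{proof}

\section{Limitations of Strategyproof Mechanisms}\label{sec:limits}

In this section we prove the three parts of Theorem~\ref{thm:main}. The approximation guarantee will force many pairs of ports to be matched, while Proposition~\ref{prop:key} forbids many triangles of such pairs.

There is one difficulty. The hubs contain many internal edges, so a mechanism could meet its guarantee on our reports without using any external edge. We therefore make the edge that we test one of a great many interchangeable isolated edges. Throughout, $S=t(1+2tL)$ is the bound on the size of a report.

\begin{theorem}\label{thm:safe}
For every $\eps>0$ and all large enough $n$, no lottery over safe strategyproof mechanisms provides a $(2-\eps)$-approximation.
\end{theorem}

\begin{proof}
Fix integers $d\ge3$ and $m\ge1$, and fix $\delta>0$. Take $t,L$ from Proposition~\ref{prop:key}, and fix a layout for every hospital. Suppose that $n\ge d+2(m-1)$ and that a lottery as in the statement provides an $\alpha$-approximation.

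Draw $f$ from the lottery. Independently, draw a uniformly random sequence of $d+2(m-1)$ distinct hospitals, and give each of them an independent uniform state. The first $d$ hospitals in the sequence are called \emph{idle}. The others are divided into $m-1$ consecutive pairs. For two idle hospitals $i,j$, let $G_{ij}$ consist of:
\begin{itemize}
\item the reports of the other $d-2$ idle hospitals;
\item the edge $p_ip_j$;
\item an edge between the two ports in each of the $m-1$ pairs.
\end{itemize}
Let $O_{ij}$ be the event that $p_ip_j\in f(G_{ij})$. Here $i$ and $j$ stand for positions in the sequence.

The instance $G_{ij}$ has $m$ isolated edges, and at most $dS/2$ edges of any matching lie inside the reports. So the expected number of isolated edges that are matched is at least $m/\alpha-dS/2$. Interchanging the positions of $i,j$ with those of any of the $m-1$ pairs changes neither the distribution of our draws nor the instance. Hence all $m$ edges are matched with the same probability, and
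\[
\Pr[O_{ij}]\ \ge\ \frac1\alpha-\frac{dS}{2m}.
\]

Now fix three idle positions $i,j,k$. Condition on $f$, on the sequence, and on the states of all the other hospitals. Let $G_0$ consist of the reports of the other $d-3$ idle hospitals and of the $m-1$ edges of the pairs. Then $O_{ij}\cap O_{ik}\cap O_{jk}$ is exactly the event that the three states form an open triple. By Proposition~\ref{prop:key} it has probability less than $\delta$.

Consider the graph on the idle hospitals whose edges are the pairs for which $O_{ij}$ occurs. It is triangle-free except with probability at most $\binom d3\delta$. Bounding its expected number of edges by Mantel's theorem and dividing by $\binom d2$, we get
\[
\frac1\alpha-\frac{dS}{2m}\ \le\ \frac{d}{2(d-1)}+\binom d3\delta .
\]
Choose $d$ large, then $\delta$ small, and then $m$ large. These choices depend only on $\eps$, and they force $\alpha>2-\eps$.
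\end{proof}

\subsection{Local Mechanisms with Any Number of Hospitals}

For a local mechanism, all the interchangeable edges can be placed between the same two hospitals. This gives a bound for every $n$.

\begin{theorem}\label{thm:local}
Let $n\ge3$. If a lottery over local strategyproof mechanisms provides an $\alpha$-approximation, then
\[
\alpha\ \ge\ \frac{\binom n2}{\lfloor n^2/4\rfloor}\ =\ 2-\frac1{\lceil n/2\rceil}.
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$, take $t,L$ from Proposition~\ref{prop:key}, and let $W\ge S$ be an integer. Draw $f$ from the lottery. Independently, each hospital draws a uniform state and a uniformly random layout with names in $[W]$. For two hospitals $i,j$, let $R_{-ij}$ be the union of the reports of the other $n-2$ hospitals. Let $O_{ij}$ be the event that $f$ matches $p_ip_j$ in $R_{-ij}+p_ip_j$.

Condition on $R_{-ij}$. The names of $p_i$ and $p_j$ are still independent and uniform in $[W]$. Choose a uniformly random perfect matching between the names $[W]$ of $i$ and the names $[W]$ of $j$, and add its $W$ edges to $R_{-ij}$. By locality, $f$ matches each of these edges exactly when it matches that edge in the instance where it is added alone. So the expected number of them that are matched is $W\cdot\Pr[O_{ij}\mid R_{-ij}]$. The optimum is at least $W$, and at most $nS/2$ matched edges lie in $R_{-ij}$. Therefore
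\[
\Pr[O_{ij}]\ \ge\ \frac1\alpha-\frac{nS}{2W}.
\]

For any three hospitals $i,j,k$, condition on $f$, on all the layouts, and on the other states. Proposition~\ref{prop:key} then gives $\Pr[O_{ij}\cap O_{ik}\cap O_{jk}]<\delta$. Applying Mantel's theorem as before,
\[
\frac1\alpha-\frac{nS}{2W}\ \le\ \frac{\lfloor n^2/4\rfloor}{\binom n2}+\binom n3\delta .
\]
The theorem follows by letting $W\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Deterministic Mechanisms}

\begin{theorem}\label{thm:det}
For $n\ge3$, no deterministic local strategyproof mechanism has a finite approximation ratio.
\end{theorem}

\begin{proof}
Assume towards contradiction that such a mechanism $f$ provides an $\alpha$-approximation. We use three hospitals and let the others report nothing. Take $t,L$ from Proposition~\ref{prop:key} with $\delta=1/2$. Draw states and layouts for the three hospitals, and define the events $O_{ij}$, as in the proof of Theorem~\ref{thm:local}.

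Fix the report $R_k$ of hospital $k$, and let $i,j$ be the other two. Call a pair of a vertex $u$ of $i$ and a vertex $v$ of $j$, with names in $[W]$, \emph{refused} if $uv\notin f(R_k+uv)$. Suppose that there are $q$ disjoint refused pairs, and add them all to $R_k$ as edges. By locality $f$ matches none of them, so it returns at most $S/2$ edges. Hence $q\le\alpha S/2$.

The endpoints of a maximal family of disjoint refused pairs meet every refused pair, and there are at most $\alpha S$ such endpoints. Thus at most $\alpha SW$ of the $W^2$ pairs are refused. It follows that each event $O_{ij}$ fails with probability at most $\alpha S/W$. For $W\ge6\alpha S$, all three events hold with probability at least $1/2$. Then for some choice of layouts at least half of the triples of states are open, which contradicts Proposition~\ref{prop:key}.
\end{proof}

Theorems~\ref{thm:safe}, \ref{thm:local} and~\ref{thm:det} together give Theorem~\ref{thm:main}. We end with a consequence in which neither safety nor locality is assumed.

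\begin{corollary}\label{cor:iso}
Let $n\ge3$.
\begin{enumerate}
\item Every deterministic strategyproof mechanism leaves an isolated edge unmatched in some instance. In particular, none guarantees a finite approximation ratio on each connected component.
\item No universally strategyproof mechanism always returns an inclusion-maximal matching.
\end{enumerate}
\end{corollary}

\begin{proof}
A mechanism that matches every isolated edge is safe, and all triples of states are open for it. By Proposition~\ref{prop:key} it is not strategyproof. A finite ratio on a component that is a single edge requires matching that edge, so the first part follows.

For the second part, note that there are countably many instances. So with probability one, the mechanism drawn from the lottery returns a maximal matching on all of them. Such a mechanism matches every isolated edge, contrary to the first part.
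\end{proof}

\section{Conclusion and Discussion}

The bipartition in Mix-and-Match was introduced as a way to make one proof of strategyproofness go through. Our results show that its cost is inherent in a wide class of mechanisms. As long as a hospital cannot win an isolated exchange by hiding, the hospitals that trade form an essentially triangle-free graph, and about half of the isolated exchanges are lost. This remains true when the mechanism adapts its choice of trading partners to the reports of the other hospitals.

The results also tell us what a better mechanism would have to look like. A universally strategyproof mechanism that beats $2$ by a constant for all $n$ must sometimes cancel an isolated exchange because one of its two hospitals enrolled unrelated pairs. A deterministic mechanism with a finite ratio for three hospitals must let such pairs affect isolated exchanges. Safety enters our argument only through condition (B), so that is the step to replace in an unrestricted lower bound.

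We leave strategyproofness in expectation open. Claims~\ref{clm:double} and~\ref{clm:mutual} use the fact that a hub chooses one neighbor outright, and they do not apply to a lottery that splits a hub between its neighbors.

\end{document}
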